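# Large deviations for self-intersection local times of fractional Brownian motions and a variational formula for the rate constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li, Rosiński and Shao proved large deviation limits for the local time and the intersection local times of fractional Brownian motions. They bounded the constants in these limits and conjectured two corresponding limits for self-intersection local times. We identify the constants by an entropy variational formula, and we prove both conjectures in their full ranges: $Hd<1$ for the $p$-fold self-intersection local time, and $1\le Hd<3/2$ for the renormalized one. We also obtain the large deviations of the maximal local time and the optimal exponential integrability of the renormalized self-intersection local time. The proofs rest on (1) a white noise representation that makes disjoint time blocks conditionally independent; (2) a second order concentration bound for the dyadic levels of the renormalized self-intersection local time; (3) a rearrangement argument that produces a stationary process from an arbitrary potential.

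## 1. Introduction

Let $B(t)$, $t\ge0$, be a standard $d$-dimensional fractional Brownian motion with index $H\in(0,1)$. Its coordinates are independent centered Gaussian processes that start at $0$ and have increments of variance $|t-s|^{2H}$. Let $L_t=\int_0^t\delta_{B(s)}\,ds$ be its occupation measure. If $Hd<1$, then $L_t$ has a continuous density $L_t^x$, the local time, and we identify the two.

We write $\varphi_\epsilon$ for the centered Gaussian density on $\mathbb R^d$ with covariance $\epsilon I_d$. The Lebesgue norm is $\|\cdot\|_p$, and $\|\xi\|_{\mathcal L^m}=(\mathbb E|\xi|^m)^{1/m}$. For $1<p\le\infty$, let $p^*$ be the conjugate exponent and put
$$\rho=Hd/p^*.$$

For an integer $p\ge2$ with $\rho<1$, the intersection local time of $p$ independent copies of $B$, with occupation measures $L_{t,1},\dots,L_{t,p}$, is the limit in every $\mathcal L^m$
$$\alpha_t=\lim_{\epsilon\to0}\alpha_{t,\epsilon},\qquad \alpha_{t,\epsilon}=\int_{\mathbb R^d}\prod_{j=1}^p(\varphi_\epsilon*L_{t,j})(x)\,dx ;$$
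see [7]. When $Hd<1$, the $p$-fold self-intersection local time of a single path is $\|L_t\|_p^p/p!$. When $Hd\ge1$ it must be renormalized. Put
$$\beta_{t,\epsilon}=\tfrac12\|\varphi_\epsilon*L_t\|_2^2=\iint_{0\le r<s\le t}\varphi_{2\epsilon}\big(B(s)-B(r)\big)\,dr\,ds,\qquad \gamma_{t,\epsilon}=\beta_{t,\epsilon}-\mathbb E\beta_{t,\epsilon}.$$
For $Hd\ge1$, Hu and Nualart [11] showed that $\gamma_t=\lim_{\epsilon\to0}\gamma_{t,\epsilon}$ exists in $\mathcal L^2$ exactly when $Hd<3/2$. Self-similarity gives
$$\alpha_t\overset d=t^{p(1-\rho)}\alpha_1,\qquad \|L_t\|_p\overset d=t^{1-\rho}\|L_1\|_p,\qquad \gamma_t\overset d=t^{2-Hd}\gamma_1. \tag{1.1}$$

Chen, Li, Rosiński and Shao [7, Theorems 2.1 and 2.4] proved that there are positive finite constants $\theta(H,d)$ and $K(H,d,p)$ such that
$$\lim_{a\to\infty}a^{-1/(Hd)}\log\mathbb P\{L_1^0\ge a\}=-\theta(H,d)\qquad(Hd<1), \tag{1.2}$$
$$\lim_{a\to\infty}a^{-1/(p\rho)}\log\mathbb P\{\alpha_1\ge a\}=-K(H,d,p)\qquad(Hd<p^*). \tag{1.3}$$
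The limits come from super- and subadditivity of moments, which gives bounds on the constants but does not identify them. In Section 2 of the same paper they conjectured that
$$\lim_{a\to\infty}a^{-1/(p\rho)}\log\mathbb P\Big\{\int_{\mathbb R^d}(L_1^x)^p\,dx\ge a\Big\}=-p^{-1}K(H,d,p)\qquad(Hd<1), \tag{1.4}$$
$$\lim_{a\to\infty}a^{-1/(Hd)}\log\mathbb P\{\gamma_1\ge a\}=-2^{1/(Hd)-1}K(H,d,2)\qquad(1\le Hd<3/2). \tag{1.5}$$

For Brownian motion, (1.4) and (1.5) are theorems of Chen and Li [6] and of Bass and Chen [2]. The constants are then given by Gagliardo–Nirenberg inequalities; see the monograph [5]. These proofs use the Markov property.

For $H\ne1/2$, Hu, Nualart and Song [12] obtained an upper bound of the right order in (1.4) for $p=2$. In part of the range of (1.5) they proved $\mathbb E\exp|\gamma_1|^q<\infty$ for $q$ below a threshold which, as they remark, is not optimal. Song [15] extended (1.2) to Riesz potentials and to other self-similar Gaussian processes. Das, Markowsky, Wu and Yu [8] proved exponential integrability for derivatives of these functionals; for self-intersections their hypothesis forces $Hd<1$. As far as we know, neither conjecture had been proved for any $H\neq1/2$, and in (1.5) even the order of the tail was unknown.

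We prove (1.4) and (1.5), and we show that all the constants in (1.2)–(1.5) come from one variational problem. That problem is modelled on the process level entropy of Donsker and Varadhan [9, 10]. We do not solve it in closed form.

## 2. Main results

Let $\mathcal S$ be the class of stationary ergodic $\mathbb R^d$-valued processes $X(t)$, $t\in\mathbb R$, with continuous paths, such that $X(0)$ has a density $f_X$. Let $Q_T^X$ and $P_T$ be the laws of $X(\cdot)-X(0)$ and of $B$ on $C([0,T];\mathbb R^d)$. With $\mathrm{Ent}$ denoting relative entropy, define
$$h(X)=\limsup_{T\to\infty}\frac1T\,\mathrm{Ent}(Q^X_T\,|\,P_T),\qquad J_p=\inf\big\{h(X):\ X\in\mathcal S,\ \|f_X\|_p\ge1\big\}.$$
Replacing $X(t)$ by $c^{-H}X(ct)$ multiplies $h(X)$ by $c$ and $\|f_X\|_p$ by $c^\rho$. Hence, for every $u>0$,
$$\inf\{h(X):\|f_X\|_p\ge u\}=\inf\{h(X):\|f_X\|_p>u\}=J_pu^{1/\rho}. \tag{2.1}$$

**Theorem 2.1.** *If $1<p\le\infty$ and $Hd<p^*$, then $0<J_p<\infty$. The constants in (1.2) and (1.3) are*
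$$\theta(H,d)=J_\infty,\qquad K(H,d,p)=p\,J_p .$$

The Riemann–Liouville constants of [7] are explicit multiples of these, so they are identified as well.

The formula also links (1.2) and (1.3). By (2.1), $J_p$ is the infimum of $h(X)\big(\|f_X\|_p^{p^*}\big)^{-1/(Hd)}$ over $X$ with $h(X)<\infty$. The quantity $\|f_X\|_p^{p^*}=\|f_X(X(0))\|_{\mathcal L^{p-1}}$ increases with $p$ to $\|f_X\|_\infty$. So $K(H,d,p)/p$ is nonincreasing in $p$, and it tends to $\theta(H,d)$ as $p\to\infty$ when $Hd<1$.

**Theorem 2.2.** *Let $Hd<1$. For every real $p>1$ and for $p=\infty$,*
$$\lim_{a\to\infty}a^{-1/\rho}\log\mathbb P\{\|L_1\|_p\ge a\}=-J_p .$$
*In particular (1.4) holds, and (1.2) remains true, with the same constant, when $L_1^0$ is replaced by $\sup_xL_1^x$.*

**Theorem 2.3.** *Let $1\le Hd<3/2$. Then (1.5) holds, and*
$$\lim_{a\to\infty}a^{-1/(Hd)}\log\mathbb P\{\gamma_1\le-a\}=-\infty .$$
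*Consequently $\mathbb E\exp\{\lambda|\gamma_1|^{1/(Hd)}\}$ is finite for $\lambda<2^{1/(Hd)-1}K(H,d,2)$ and infinite for $\lambda>2^{1/(Hd)-1}K(H,d,2)$.*

Gaussian trial laws give an explicit bound. Put
$$A_H=\Gamma(2H+1)\sin\pi H,\qquad s_H=(2H+1)\sin\frac{\pi}{2H+1},$$
and read $p^{1/(p-1)}$ as $1$ when $p=\infty$.

**Theorem 2.4.** *If $1<p\le\infty$ and $Hd<p^*$, then*
$$J_p\le\frac{Hd}{s_H}\left(\frac{2\pi\,p^{1/(p-1)}A_H}{s_H}\right)^{1/(2H)} .$$

This bound is most useful for small $H$. As $H\to0$, the lower bounds of [7, Theorems 2.1, 2.3 and 2.4] give $\theta(H,d)^{2H}\ge\pi+o(1)$ and $K(H,d,p)^{2H}\ge\pi p^{1/(p-1)}+o(1)$. The upper bounds there for $\theta(H,d)^{2H}$ and $K(H,d,2)^{2H}$ are asymptotically twice as large. Since $A_H\sim\pi H$ and $s_H\sim2\pi H$, Theorem 2.4 closes this gap:
$$\lim_{H\to0}\theta(H,d)^{2H}=\pi,\qquad \lim_{H\to0}K(H,d,p)^{2H}=\pi p^{1/(p-1)} .$$

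Section 4 reduces all three functionals to the smoothed occupation measure $\varphi_\epsilon*L_T$. Section 5 finds the large deviations of that measure, and Section 6 completes the proofs.

## 3. Basic tools

Constants $c,C$ may depend on $H,d,p$ and on the function $\psi$ below. Any further dependence is shown by a subscript. Our Gaussian processes have i.i.d. coordinates, and $\mathrm{Var}$ and $\mathrm{Cov}$ refer to one coordinate. We always take continuous versions.

### 3.1 A white noise representation

We use a smooth form of a well-known representation; compare Takenaka [16]. Fix a smooth $\psi\ge0$, $\psi\not\equiv0$, supported in $[-1,1]$. Let $W$ be an $\mathbb R^d$-valued white noise on $\mathbb R\times(0,\infty)$, and put
$$\psi_t(u,\sigma)=\sigma^{H-1}\psi\big((t-u)/\sigma\big).$$
By scaling, $\|\psi_t-\psi_s\|_2^2=c|t-s|^{2H}$, and $c<\infty$ because $0<H<1$. Normalize $\psi$ so that $c=1$. We may then take $B(t)=\int(\psi_t-\psi_0)\,dW$. Note that $\psi_t(u,\sigma)=0$ unless $|t-u|<\sigma$.

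Cutting at scale $r>0$ gives $B=Y_r-Y_r(0)+R_r$, where
$$Y_r(t)=\int_{\sigma\le r}\psi_t\,dW,\qquad R_r(t)=\int_{\sigma>r}(\psi_t-\psi_0)\,dW$$
are independent. The process $Y_r$ is stationary with variance $cr^{2H}$, and its restrictions to sets at distance at least $2r$ are independent. The process $R_r$ is smooth, and integration in $u$ and then in $\sigma$ gives
$$\mathrm{Var}\,R_r^{(j)}(t)=C_jr^{2H-2j}\quad(j\ge1),\qquad |\mathrm{Cov}(R_r'(s),R_r'(t))|\le C(r+|t-s|)^{2H-2}. \tag{3.1}$$

For a compact interval $I\subset[0,\infty)$, put
$$\Delta_I=\{(u,\sigma):[u-\sigma,u+\sigma]\subset I\},\qquad Z_I(t)=\int_{\Delta_I}\psi_t\,dW .$$
The process $Z_I$ vanishes off $I$. Up to translation and $H$-self-similar scaling, its law does not depend on $I$. Since $\psi_0=0$ on $\Delta_I$, we have the following block property.

**(B)** *If $I_1,\dots,I_n$ have disjoint interiors, then $Z_{I_1},\dots,Z_{I_n}$ are independent, and $B=Z_{I_k}+g$ on $I_k$, where $g$ depends only on the noise outside $\bigcup_k\Delta_{I_k}$. The same holds with $Z_I$ in place of $B$ if all $I_k\subset I$.*

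Suppose $[t-\delta,t+\delta]\subset I$. The noise in $\{|u-t|<\sigma\le\delta/2\}$ contributes $Y_{\delta/2}(t)$ to $Z_I(t)$, and nothing to $Z_I(s)$ for $|s-t|\ge\delta$. Therefore
$$\mathrm{Var}\big(Z_I(t)\,\big|\,Z_I(s),\ |s-t|\ge\delta\big)\ge c\,\delta^{2H}. \tag{3.2}$$

### 3.2 Moments of occupation measures

For a function $F$ on $\mathbb R^d$, write $F^{\otimes m}(x_1,\dots,x_m)=\prod_iF(x_i)$. The next lemma replaces the multinomial moment inequality for Markov processes in [5, Chapter 6]. Its bounds are uniform in the drift $g$.

**Lemma 3.1.** *Let $1<p\le\infty$ and $\rho<1$. There is a bounded function $\eta$ on $(0,\infty)$, with $\eta(0+)=0$, for which the following holds. Let $I$ have length $\ell$, let $g:I\to\mathbb R^d$ be continuous, and let $\Lambda$ be the occupation measure of $Z_I+g$ over $I$. Then for $m\ge1$ and $0<\epsilon'<\epsilon$,*
$$\big\|\mathbb E(\varphi_\epsilon*\Lambda)^{\otimes m}\big\|_p^{1/m}\le C\ell^{1-\rho}m^\rho,$$
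$$\big\|\mathbb E\big((\varphi_{\epsilon'}-\varphi_\epsilon)*\Lambda\big)^{\otimes m}\big\|_p^{1/m}\le\eta\big(\epsilon(m/\ell)^{2H}\big)\,\ell^{1-\rho}m^\rho .$$

**Proof.** Let $Z=Z_{[0,1]}$, and let $q_{\mathbf s}$ be the density of $(Z(s_1),\dots,Z(s_j))$. For $0=s_0<s_1<\dots<s_j<s_{j+1}=1$, (3.2) gives
$$\mathrm{Var}\big(Z(s_i)\,|\,Z(s_{i+1}),\dots,Z(s_j)\big)\ge c\min\{s_i,s_{i+1}-s_i\}^{2H}\ge c\Big(\frac{s_i(s_{i+1}-s_i)}{s_{i+1}}\Big)^{2H}.$$
The covariance determinant is the product of these conditional variances, so it is at least $c^j\prod_{i=0}^j(s_{i+1}-s_i)^{2H}$. Hence
$$\|q_{\mathbf s}\|_p\le\|q_{\mathbf s}\|_\infty^{1/p^*}\le C^j\prod_{i=0}^j(s_{i+1}-s_i)^{-\rho}.$$

For $\nu=\varphi_\epsilon$ or $\nu=\varphi_{\epsilon'}-\varphi_\epsilon$, put $a_0(\nu)=1$ and
$$a_j(\nu)=\int_{[0,1]^j}\|\nu^{\otimes j}*q_{\mathbf s}\|_p\,d\mathbf s,\qquad G_\nu(z)=\sum_{j\ge0}\frac{a_j(\nu)}{j!}z^j .$$
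Since $\|\nu\|_1\le2$, Dirichlet's integral gives
$$a_j(\nu)\le C^j\,j!\,\frac{\Gamma(1-\rho)^{j+1}}{\Gamma((j+1)(1-\rho))}\le C^j(j!)^\rho .$$
Thus $G_\nu(z)$ is bounded uniformly in $\nu$ for each $z>0$.

For $j\ge1$ and distinct $s_i\in(0,1)$, the function $(\varphi_{\epsilon'}-\varphi_\epsilon)^{\otimes j}*q_{\mathbf s}$ tends to $0$ in $L^p$ as $\epsilon,\epsilon'\to0$. By dominated convergence, $G_{\varphi_{\epsilon'}-\varphi_\epsilon}(z)\to1$ for each $z$. Therefore
$$\eta(\epsilon)=\sup_{\epsilon'<\epsilon}\,\inf_{z>0}\,z^{-1}G_{\varphi_{\epsilon'}-\varphi_\epsilon}(z)$$
is bounded and tends to $0$ with $\epsilon$.

By translation and scaling it suffices to prove the lemma for $I=[0,m]$. Apply (B) to the $m$ unit blocks and condition on the remaining noise. The conditional density of $((Z_I+g)(s_i))_{i\le m}$ is, after a permutation of variables, a translate of a tensor product of densities $q$, one for each block. The $L^p$ norm is translation invariant and multiplicative over tensor products. So Minkowski's inequality gives, for all $z>0$,
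$$\big\|\mathbb E(\nu*\Lambda)^{\otimes m}\big\|_p\le\sum_{j_1+\dots+j_m=m}\frac{m!}{j_1!\cdots j_m!}\prod_{k=1}^ma_{j_k}(\nu)\le m!\,z^{-m}G_\nu(z)^m .$$
Both bounds follow from $m!\le m^m$. ∎

**Lemma 3.2.** *Let $p\ge2$ be an integer with $\rho<1$. Let $\Lambda_1,\dots,\Lambda_p$ be independent measures as in Lemma 3.1, for intervals of a common length $\ell$, and put $A_\epsilon=\int\prod_j(\varphi_\epsilon*\Lambda_j)\,dx$. Then*
$$\|A_\epsilon\|_{\mathcal L^m}\le C\ell^{p(1-\rho)}m^{p\rho}\qquad(m\ge1),$$
$$\|A_{\epsilon'}-A_\epsilon\|_{\mathcal L^m}\le C\eta\big(\epsilon(m/\ell)^{2H}\big)\,\ell^{p(1-\rho)}m^{p\rho}\qquad(m\text{ even},\ \epsilon'<\epsilon).$$

**Proof.** For $F_j=\nu_j*\Lambda_j$, independence and Hölder's inequality give
$$\mathbb E\Big(\int\prod_jF_j\Big)^m=\int_{\mathbb R^{dm}}\prod_j\mathbb EF_j^{\otimes m}\le\prod_j\|\mathbb EF_j^{\otimes m}\|_p .$$
With Lemma 3.1 this proves the first bound. For the second, telescope $A_{\epsilon'}-A_\epsilon$ into $p$ such integrals, each having one factor with $\nu_j=\varphi_{\epsilon'}-\varphi_\epsilon$. ∎

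### 3.3 Comparison with a stationary process

The next proof iterates, over dyadic scales, the symmetrized Cameron–Martin inequality of [7, Lemma 3.7].

**Lemma 3.3.** *For $S\ge r>0$ we have $P_S\ge e^{-CS/r}\,Q_S^{Y_r}$ as measures.*

**Proof.** Let $\|\cdot\|_{(r)}$ be the Cameron–Martin norm of $Y_r$ on $[0,S]$. Each coordinate of $Y_r$ has spectral density
$$\frac1{2\pi}\int_0^r\sigma^{2H}|\hat\psi(\sigma\xi)|^2d\sigma\ge c\min\{r,|\xi|^{-1}\}^{2H+1}\ge\frac{c\,r^{2H+1}}{1+r^4\xi^4},$$
because $|\hat\psi|\ge c$ on $[-1,1]$. Multiply a function $g\in C^2(\mathbb R;\mathbb R^d)$ by a cutoff that equals $1$ on $[0,S]$ and varies on scale $r$. Plancherel's identity then gives
$$\|g\|_{(r)}^2\le Cr^{-2H-1}\sum_{j=0}^2r^{2j}\int_{-r}^{S+r}|g^{(j)}(t)|^2dt. \tag{3.3}$$

By the Cameron–Martin formula and $\cosh\ge1$, every Borel set $A$ satisfies
$$\tfrac12\mathbb P\{Y_r+g\in A\}+\tfrac12\mathbb P\{Y_r-g\in A\}\ge e^{-\|g\|_{(r)}^2/2}\,\mathbb P\{Y_r\in A\}.$$
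If $G$ is a smooth symmetric process independent of $Y_r$, Jensen's inequality therefore gives, on $[0,S]$,
$$\mathrm{Law}(Y_r+G)\ge\exp\{-\tfrac12\mathbb E\|G\|_{(r)}^2\}\,\mathrm{Law}(Y_r).$$

For $G=Y_{2r}-Y_r$ we have $\mathbb E|G^{(j)}(t)|^2=C_jr^{2H-2j}$. So (3.3) gives $\mathbb E\|G\|_{(r)}^2\le CS/r$ when $r\le S$. Apply this at the scales $r,2r,4r,\dots$ until a scale $r'\in[S,2S)$ is reached. At scale $r'$ take $G=R_{r'}$, for which (3.1), (3.3) and $R_{r'}(0)=0$ give $\mathbb E\|G\|_{(r')}^2\le C$. The exponents sum to at most $CS/r$, so
$$\mathrm{Law}(Y_{r'}+R_{r'})\ge e^{-CS/r}\,\mathrm{Law}(Y_r).$$
Subtracting the value at time $0$ from each path proves the lemma. ∎

In particular $Y_1\in\mathcal S$ has $h(Y_1)\le C$. By (2.1), $J_p<\infty$.

### 3.4 Technical lemmas

We use three standard facts.

*Rearrangement* (Brascamp, Lieb and Luttinger [3]). Let $f_k\ge0$ be measurable functions on $\mathbb R^d$ with $|\{f_k>t\}|<\infty$ for $t>0$, and let $f_k^*$ be their symmetric decreasing rearrangements. For real numbers $a_{ki}$,
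$$\int_{(\mathbb R^d)^n}\prod_kf_k\Big(\sum_{i=1}^na_{ki}z_i\Big)dz\le\int_{(\mathbb R^d)^n}\prod_kf_k^*\Big(\sum_{i=1}^na_{ki}z_i\Big)dz. \tag{3.4}$$

*Entropy.* Relative entropy is convex, additive over products, and decreased by measurable maps. For bounded $F$ and events $A$,
$$\log\mathbb E_Pe^F\ge\mathbb E_QF-\mathrm{Ent}(Q|P),\qquad Q(A)\log\frac1{P(A)}\le\mathrm{Ent}(Q|P)+\log2. \tag{3.5}$$

*The Maurey–Pisier inequality* [14]. Let $\zeta,\zeta'$ be independent standard Gaussian vectors in $\mathbb R^n$, and let $F:\mathbb R^n\to\mathbb R^k$ be smooth and Lipschitz. For $m\ge2$,
$$\|F(\zeta)-\mathbb EF(\zeta)\|_{\mathcal L^m}\le\tfrac\pi2\|DF(\zeta)\zeta'\|_{\mathcal L^m}\le C\sqrt m\,\big\|\,\|DF(\zeta)\|_{HS}\big\|_{\mathcal L^m},$$
where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. Iteration gives the following second order bound, as in Adamczak and Wolff [1].

**Lemma 3.4.** *If $F:\mathbb R^n\to\mathbb R$ is smooth and even, with bounded first and second derivatives, then for $m\ge2$*
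$$\|F(\zeta)-\mathbb EF(\zeta)\|_{\mathcal L^m}\le Cm\sup_z\|\nabla^2F(z)\|_{HS}.$$

**Proof.** Apply the inequality to $F$ and then to $\nabla F$. The latter is odd, so it has mean zero. ∎

## 4. Exponential approximation

From now on $T\to\infty$ along even integers. This suffices for the theorems, by (1.1) and the monotonicity of tail probabilities. The event $\Omega_T=\{\sup_{t\le T}|B(t)|\le T^2\}$ satisfies $\mathbb P(\Omega_T^c)\le Ce^{-cT^2}$, by the Gaussian tail of the supremum.

**Proposition 4.1.** *For every $\delta>0$,*
$$\lim_{\epsilon\to0}\limsup_{T\to\infty}\frac1T\log\mathbb P\{\mathcal E_{T,\epsilon}>\delta\}=-\infty$$
*in each of the following cases:*

1. *$\mathcal E_{T,\epsilon}=T^{-p}|\alpha_T-\alpha_{T,\epsilon}|$, where $p\ge2$ is an integer and $Hd<p^*$;*
2. *$\mathcal E_{T,\epsilon}=T^{-1}\|L_T-\varphi_\epsilon*L_T\|_p$, where $1<p\le\infty$ and $Hd<1$;*
3. *$\mathcal E_{T,\epsilon}=T^{-2}|\gamma_T-\beta_{T,\epsilon}|$, where $1\le Hd<3/2$.*

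### 4.1 Proof of cases 1 and 2 – moment argument

*Case 1.* Apply (B) to each of the $p$ motions, and then Lemma 3.2 conditionally, with $\ell=m=T$. Letting $\epsilon'\to0$ gives $\|\mathcal E_{T,\epsilon}\|_{\mathcal L^T}\le C\eta(\epsilon)$. Hence $\mathbb P\{\mathcal E_{T,\epsilon}>\delta\}\le(C\eta(\epsilon)/\delta)^T$.

*Case 2.* Let $D=L_T-\varphi_\epsilon*L_T$. Since $\|D\|_1\le2T$, interpolation reduces the claim to $p=\infty$. Use (B) and Lemma 3.1 with $p=\infty$ and $\ell=m=T$. The function bounded there is continuous, so we may evaluate it at $(x,\dots,x)$. Letting $\epsilon'\to0$, Fatou's lemma gives $\mathbb ED(x)^T\le(\eta(\epsilon)T)^T$. Thus
$$\mathbb P\{|D(x)|>\delta T/2\}\le(2\eta(\epsilon)/\delta)^T\qquad(x\in\mathbb R^d). \tag{4.1}$$

There is $b>0$ such that $\mathbb E|L_1^x-L_1^y|^m\le C_m|x-y|^{2bm}$ for all even $m$; see [17] or [7, Theorem 7.1]. Let $\Xi$ be the Hölder seminorm of order $b$ of $L_T$ on the ball of radius $3T^2$. By scaling and Kolmogorov's criterion, each moment of $\Xi$ grows at most polynomially in $T$. So $T^{-1}\log\mathbb P\{\Xi>e^T\}\to-\infty$. Also $\varphi_\epsilon*L_T$ is $C_\epsilon T$-Lipschitz.

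For large $T$, on $\Omega_T\cap\{\Xi\le e^T\}$, we have $|D|\le1$ outside the ball of radius $2T^2$. Inside that ball, $D$ varies by at most $1$ over distances at most $e^{-2T/b}$. A net of this mesh has at most $e^{CT}$ points, with $C$ independent of $\epsilon$. A union bound with (4.1) finishes the proof. ∎

### 4.2 Proof of case 3 – concentration argument

Here $1\le Hd<3/2$, which forces $d\ge2$ and $H<3/4$. For an interval $I$ with left and right halves $I^-$ and $I^+$, put
$$A_\epsilon(I)=\int_{I^-}\!\int_{I^+}\varphi_{2\epsilon}\big(B(t)-B(s)\big)\,dt\,ds .$$
By (B), conditionally on the noise outside $\Delta_{I^-}\cup\Delta_{I^+}$, this is a variable of the kind treated in Lemma 3.2, with $p=2$ and $p\rho=Hd$.

The next lemma shows that, despite long-range dependence, sums of these variables fluctuate on the scale $\sqrt N$ with the right growth of moments.

**Lemma 4.2.** *Let $\xi_k=A_\epsilon([k-1,k])$. For all $\epsilon>0$, $N\ge1$ and even $m$,*
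$$\Big\|\sum_{k=1}^N(\xi_k-\mathbb E\xi_k)\Big\|_{\mathcal L^m}\le C\sqrt N\,m^{Hd}.$$

**Proof.** Write $Y=Y_{1/2}$ and $R=R_{1/2}$, and let $\mathcal R$ be generated by the noise at scales $\sigma>1/2$.

*Step 1: fluctuations given $\mathcal R$.* Put $D_k=\xi_k-\mathbb E[\xi_k|\mathcal R]$. Given $\mathcal R$, the variable $D_k$ is a function of $Y$ on $[k-1,k]$. So the $D_k$ with $k$ of one parity are conditionally independent and centered. The regions $\Delta$ of the two halves of $[k-1,k]$ lie in $\{\sigma\le1/4\}$, so Lemma 3.2 gives
$$\mathbb E\big[|D_k|^j\,\big|\,\mathcal R\big]\le C^j(j!)^{Hd}\qquad(j\ge1).$$

Expand the $m$-th power of the sum over one parity class. Terms in which some exponent $j_k$ equals $1$ have mean zero. Since $Hd\ge1$, every other term of the multinomial expansion contributes at most
$$C^m\,m!\prod_k(j_k!)^{Hd-1}\le C^m(m!)^{Hd}.$$
For any $x\in(0,1)$, the number of such terms is at most $x^{-m}\big(1+\frac{x^2}{1-x}\big)^N$. With $x=1/(2\sqrt N)$ this is at most $2(2\sqrt N)^m$. Adding the two classes gives $\|\sum_kD_k\|_{\mathcal L^m}\le C\sqrt Nm^{Hd}$.

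*Step 2: the conditional means.* Integrating out $Y$, we get
$$\sum_{k=1}^N\mathbb E[\xi_k|\mathcal R]=\int_0^{1/2}\!\!\int_{1/2}^1\sum_{k=1}^N\varphi_v(U_k)\,dt\,ds,$$
where $U_k=R(k-1+t)-R(k-1+s)$ and $v=2\epsilon+\mathrm{Var}(Y(t)-Y(s))$. The scales $\sigma\le(t-s)/2$ contribute independently to $Y(s)$ and $Y(t)$, so $v\ge c(t-s)^{2H}$.

Fix $s,t$, and let $\Sigma$ be the covariance matrix of $(U_1,\dots,U_N)\in\mathbb R^{dN}$. By (3.1),
$$|\mathrm{Cov}(U_k,U_l)|\le C(t-s)^2(1+|k-l|)^{2H-2}.$$
Since $H<3/4$, the last factor is square summable in $l$. Hence $\|\Sigma\|_{HS}\le C(t-s)^2\sqrt N$.

Write $\sum_k\varphi_v(U_k)=F(\zeta)$, with $(U_k)=\Sigma^{1/2}\zeta$ and $\zeta$ standard Gaussian. The function $F$ is even. Its Hessian is $\Sigma^{1/2}\Theta\Sigma^{1/2}$, where $\Theta$ is block diagonal with blocks $\nabla^2\varphi_v(U_k)$, so that $\|\Theta\|_{op}\le Cv^{-d/2-1}$. Therefore
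$$\|\nabla^2F\|_{HS}\le\|\Theta\|_{op}\|\Sigma\|_{HS}\le C\sqrt N(t-s)^{2-2H-Hd}\le C\sqrt N(t-s)^{-Hd}.$$
The function $(t-s)^{-Hd}$ is integrable over $[0,\frac12]\times[\frac12,1]$, because $Hd<2$. Lemma 3.4 and Minkowski's inequality now give
$$\Big\|\sum_k\big(\mathbb E[\xi_k|\mathcal R]-\mathbb E\xi_k\big)\Big\|_{\mathcal L^m}\le C\sqrt N\,m\le C\sqrt N\,m^{Hd}.\qquad∎$$

We turn to case 3, using the dyadic decomposition of Varadhan and Le Gall (see [13, 2]). Up to a null set, the triangle $\{0\le s<t\le T\}$ is the disjoint union of the squares $I^-\times I^+$ over the dyadic subintervals $I$ of $[0,T]$. Thus
$$\gamma_{T,\epsilon}=\sum_{n\ge0}S_{n,\epsilon},\qquad S_{n,\epsilon}=\sum_{|I|=2^{-n}T}\big(A_\epsilon(I)-\mathbb EA_\epsilon(I)\big).$$
Scaling and Lemma 4.2, with $N=2^n$ and $m=T$, give for all $\epsilon>0$
$$\|S_{n,\epsilon}\|_{\mathcal L^T}\le C(2^{-n}T)^{2-Hd}\,2^{n/2}\,T^{Hd}=CT^2\,2^{-n(3/2-Hd)}.$$
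Lemma 3.2, applied to each of the $2^n$ terms, gives for $\epsilon'<\epsilon$
$$\|S_{n,\epsilon'}-S_{n,\epsilon}\|_{\mathcal L^T}\le CT^2\,2^n\eta\big(4^{H(n+1)}\epsilon\big).$$
Sum over $n$ and let $\epsilon'\to0$. By Fatou's lemma,
$$T^{-2}\|\gamma_T-\gamma_{T,\epsilon}\|_{\mathcal L^T}\le C\sum_{n\ge0}\min\Big\{2^{-n(3/2-Hd)},\ 2^n\eta\big(4^{H(n+1)}\epsilon\big)\Big\}.$$
The right side does not depend on $T$, and it tends to $0$ with $\epsilon$ by dominated convergence. Finally, for fixed $\epsilon$,
$$\mathbb E\beta_{T,\epsilon}\le T\int_0^T(2\epsilon+u^{2H})^{-d/2}du=o(T^2).$$
Chebyshev's inequality of order $T$ completes the proof of Proposition 4.1. ∎

## 5. Large deviations for smoothed occupation measures

Throughout this section $1<p\le\infty$ and $\rho<1$. We use the following observation twice. If $\mu,\mu'$ are probability measures, then $F=\varphi_\epsilon*(\mu-\mu')$ is $C_\epsilon$-Lipschitz and $\|F\|_1\le2$. So, for fixed $\epsilon$, smallness of $\|F\|_1$ or $\|F\|_2$ forces smallness of $\|F\|_\infty$, and hence of $\|F\|_p$, uniformly in $\mu$ and $\mu'$.

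### 5.1 The lower bound – change of measure argument

**Proposition 5.1.** *Let $u>0$ and $h>J_pu^{1/\rho}$. For every small $\epsilon$ there is a continuous $g\ge0$ with $u<\|g\|_p<\infty$ and the following property. For each $\delta>0$ there are nonrandom translates $g_T$ of $g$ such that, for large $T$,*
$$\mathbb P\big\{\|T^{-1}\varphi_\epsilon*L_T-g_T\|_p<\delta\big\}\ge e^{-hT}.$$

**Proof.** By (2.1) choose $X\in\mathcal S$ with $\|f_X\|_p>u$ and $h(X)<h$. For small $\epsilon$, the function $g=\varphi_\epsilon*f_X$ has $\|g\|_p>u$. By the ergodic theorem, $T^{-1}\int_0^T\varphi_\epsilon(\cdot-X(s))\,ds\to g$ pointwise, almost surely. The convergence holds in $L^1$ by Scheffé's lemma, and hence in $L^p$.

Let $A_T$ be the set of paths $\omega$ such that, for some $|x|\le T$,
$$\Big\|\frac1T\int_0^T\varphi_\epsilon(\cdot-\omega(s))\,ds-g(\cdot+x)\Big\|_p<\delta/2 .$$
Taking $x=X(0)$ shows that $Q_T^X(A_T)\to1$. By (3.5), $P_T(A_T)\ge e^{-(h(X)+o(1))T}$.

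The map $x\mapsto g(\cdot+x)$ is Lipschitz into $L^p$. So we may restrict $x$ to a net of $O(T^d)$ points, at the price of replacing $\delta/2$ by $\delta$. One of these points gives the stated bound. ∎

**Corollary 5.2.** $J_p>0$.

**Proof.** Apply Proposition 5.1 with $u=1$, $\delta=1/2$ and any $h>J_p$. Choose $V_T\ge0$ with $\|V_T\|_{p^*}=1$ and $\int V_Tg_T\ge1$, and put $\xi=\int V_T\,(\varphi_\epsilon*L_T)$. Then $\mathbb P\{\xi\ge T/2\}\ge e^{-hT}$ for large $T$.

On the other hand, (B), Lemma 3.1 and Hölder's inequality give $\|\xi\|_{\mathcal L^m}\le CT^{1-\rho}m^\rho$. Take $m=\lfloor cT\rfloor$ with $Cc^\rho=1/(2e)$. Then $\mathbb P\{\xi\ge T/2\}\le e^{-m}$. Hence $h\ge c$, and $c$ does not depend on $h$. ∎

Since $\rho<1$, the function $M(\lambda)=\sup_{u\ge0}\{\lambda u-J_pu^{1/\rho}\}$ is finite. By (2.1) and convex duality,
$$\lambda\|f_X\|_p-h(X)\le M(\lambda)\quad\text{if }h(X)<\infty,\qquad \sup_{\lambda>0}\{\lambda u-M(\lambda)\}=J_pu^{1/\rho}. \tag{5.1}$$

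### 5.2 The upper bound – rearrangement argument

**Proposition 5.3.** *Let $V\ge0$ be bounded and measurable, with $\|V\|_{p^*}\le\lambda$. For $T\ge2r>0$,*
$$\log\mathbb E\exp\int_0^TV(B(s))\,ds\le TM(\lambda)+CT/r+2r\|V\|_\infty .$$

**Proof.** *Step 1: removing the large scales.* On $[2r,T]$ the process $B-Y_r=R_r-Y_r(0)$ is independent of $Y_r$. For $s_1,\dots,s_m\in[2r,T]$ we can write $Y_r(s_k)=\sum_ia_{ki}\zeta_i$, with real $a_{ki}$ and independent standard Gaussian vectors $\zeta_i\in\mathbb R^d$. The density of $\zeta_i$ is symmetric decreasing, and every translate of $V$ has rearrangement $V^*$. So (3.4) gives, for all $y_1,\dots,y_m$,
$$\mathbb E\prod_kV(Y_r(s_k)+y_k)\le\mathbb E\prod_kV^*(Y_r(s_k)).$$
Condition on $B-Y_r$ and expand the exponential. This yields
$$\mathbb E\exp\int_0^TV(B(s))\,ds\le e^{2r\|V\|_\infty}\mathcal Z,\qquad \mathcal Z=\mathbb E\exp\int_{2r}^TV^*(Y_r(s))\,ds. \tag{5.2}$$

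*Step 2: constructing a stationary process.* For $k\in\mathbb Z$, let $\Upsilon_k(t)$ be the contribution to $Y_r(kT+t)$ of the noise in $(kT+r,(k+1)T+r]\times(0,r]$. The $\Upsilon_k$ are i.i.d. continuous processes supported in $[0,2T]$, and $Y_r(t)=\sum_k\Upsilon_k(t-kT)$. For $t\in[2r,T]$ only the term $k=0$ is nonzero.

Put $F(\omega)=\int_{2r}^TV^*(\omega(s))\,ds$. Let $\tilde\Upsilon_k$ be i.i.d., with density $e^F/\mathcal Z$ relative to the law of $\Upsilon_0$. The relative entropy of this tilted law is
$$\mathfrak e=\mathbb EF(\tilde\Upsilon_0)-\log\mathcal Z .$$
With $U$ independent and uniform on $[0,T)$, set
$$X(t)=\sum_k\tilde\Upsilon_k(t+U-kT).$$
This is a factor of the suspension flow over an i.i.d. sequence, so it is stationary and ergodic. The law of $X(0)$ is absolutely continuous with respect to that of $Y_r(0)$. Hence $X\in\mathcal S$.

*Step 3: the entropy of $X$.* Given $U$, the path of $X$ on $[0,S]$ is a function of at most $S/T+4$ of the $\tilde\Upsilon_k$. The same function of the $\Upsilon_k$ has the law of $Y_r$ on $[0,S]$. Therefore
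$$\mathrm{Ent}(Q_S^X|Q_S^{Y_r})\le(S/T+4)\,\mathfrak e .$$
By Lemma 3.3, changing the reference measure to $P_S$ adds at most $CS/r$. So $h(X)\le\mathfrak e/T+C/r$.

Since $V^*\ge0$ and $\|V^*\|_{p^*}\le\lambda$, we also have
$$T^{-1}\mathbb EF(\tilde\Upsilon_0)\le\mathbb EV^*(X(0))\le\lambda\|f_X\|_p .$$
Combining the last two bounds with (5.1),
$$T^{-1}\log\mathcal Z\le\lambda\|f_X\|_p-h(X)+C/r\le M(\lambda)+C/r .$$
Together with (5.2), this proves the proposition. ∎

**Proposition 5.4.** *For all $\epsilon,\lambda>0$,*
$$\limsup_{T\to\infty}\frac1T\log\mathbb E\exp\big\{\lambda\|\varphi_\epsilon*L_T\|_p\big\}\le M(\lambda).$$

**Proof.** We construct a net of polynomial size by Maurey's sampling argument. Fix $\delta>0$. If $x_1,\dots,x_N$ are sampled independently from a probability measure $\mu$, then
$$\mathbb E\Big\|\varphi_\epsilon*\mu-\frac1N\sum_i\varphi_\epsilon(\cdot-x_i)\Big\|_2^2\le\frac{\|\varphi_\epsilon\|_2^2}N .$$
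Take $N$ large and round the $x_i$ to a fine lattice, both choices depending only on $\epsilon$ and $\delta$. We obtain nonrandom functions $g_1,\dots,g_n\ge0$, with $n\le T^{C_{\epsilon,\delta}}$, such that on $\Omega_T$ the function $T^{-1}\varphi_\epsilon*L_T$ is within $\delta$ of some $g_i$ in $L^p$.

Choose $V_i\ge0$ with $\|V_i\|_{p^*}\le1$ and $\int V_ig_i\ge\|g_i\|_p-\delta$. Then on $\Omega_T$,
$$\|\varphi_\epsilon*L_T\|_p\le\max_{i\le n}\int_0^T(\varphi_\epsilon*V_i)(B(s))\,ds+3\delta T .$$
We have $\|\varphi_\epsilon*V_i\|_{p^*}\le1$ and $\|\varphi_\epsilon*V_i\|_\infty\le\|\varphi_\epsilon\|_p$. Apply Proposition 5.3 to each $\lambda\varphi_\epsilon*V_i$ with $r=\sqrt T$, and sum over $i$. The expectation over $\Omega_T$ is at most $\exp\{T(M(\lambda)+3\lambda\delta+o(1))\}$.

Since $\|\varphi_\epsilon*L_T\|_p\le C_\epsilon T$, the expectation over $\Omega_T^c$ is negligible. Let $\delta\to0$. ∎

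## 6. Proofs of the main theorems

Proposition 5.1, Proposition 5.4, Chebyshev's inequality and (5.1) show that for every $u>0$,
$$\lim_{\epsilon\to0}\liminf_{T\to\infty}\frac1T\log\mathbb P\{\|\varphi_\epsilon*L_T\|_p\ge uT\}=-J_pu^{1/\rho}, \tag{6.1}$$
and that the same holds with $\limsup$ in place of $\liminf$. The right side is continuous in $u$.

### 6.1 Proof of Theorem 2.2

By (6.1) and case 2 of Proposition 4.1,
$$T^{-1}\log\mathbb P\{\|L_T\|_p\ge T\}\to-J_p .$$
By (1.1) this probability equals $\mathbb P\{\|L_1\|_p\ge T^\rho\}$, which proves the limit. The last sentence of the theorem follows from Theorem 2.1, proved next. ∎

### 6.2 Proof of Theorem 2.1

Lemma 3.3 and Corollary 5.2 gave $0<J_p<\infty$.

*The constant $K$.* By Hölder's inequality and the arithmetic–geometric mean inequality,
$$\alpha_{T,\epsilon}^{1/p}\le\frac1p\sum_{j=1}^p\|\varphi_\epsilon*L_{T,j}\|_p .$$
Independence, Proposition 5.4 and (5.1) then give, for all $\epsilon,u>0$,
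$$\limsup_{T\to\infty}\frac1T\log\mathbb P\{\alpha_{T,\epsilon}\ge u^pT^p\}\le-pJ_pu^{1/\rho}.$$

Conversely, let $h>J_pu^{1/\rho}$, let $\epsilon$ be small, and take $g$ from Proposition 5.1. By Hölder's inequality there is $\delta>0$, independent of $T$, such that $\max_j\|F_j-g_T\|_p<\delta$ implies $\int\prod_jF_j>u^p$. As $g_T$ is nonrandom, all $p$ functions $F_j=T^{-1}\varphi_\epsilon*L_{T,j}$ satisfy this condition with probability at least $e^{-phT}$. Hence
$$\mathbb P\{\alpha_{T,\epsilon}\ge u^pT^p\}\ge e^{-phT}\qquad\text{for large }T.$$

Use case 1 of Proposition 4.1 and let $u\to1$. We obtain $T^{-1}\log\mathbb P\{\alpha_T\ge T^p\}\to-pJ_p$. By (1.1), this is (1.3) with $K(H,d,p)=pJ_p$.

*The constant $\theta$.* Since $L_1^0\le\|L_1\|_\infty$, the limit proved in Section 6.1 gives $\theta(H,d)\ge J_\infty$.

For the converse, let $h>J_\infty$. Proposition 5.1 with $p=\infty$ and $u=1$ provides $\epsilon$ and nonrandom points $y_T$ such that $\xi_T=(\varphi_\epsilon*L_T)(y_T)$ satisfies $\mathbb P\{\xi_T\ge T\}\ge e^{-hT}$ for large $T$. Let $\pi_{\mathbf s}$ be the density of $(B(s_1),\dots,B(s_m))$. It is maximal at the origin, so
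$$\mathbb E\xi_T^m\le\int_{[0,T]^m}\pi_{\mathbf s}(0)\,d\mathbf s=\mathbb E(L_T^0)^m,$$
where the equality is the moment formula of [7, Proposition 3.1]. It follows that $e^{(\lambda-h)T}\le\mathbb Ee^{\lambda L_T^0}$ for every $\lambda>0$.

Let $0<\theta'<\theta(H,d)$. By (1.2) and scaling, $\mathbb P\{L_T^0\ge uT\}\le C_{\theta'}\exp\{-T\theta'u^{1/(Hd)}\}$ for all $u\ge0$. Laplace's method then gives
$$\lambda-h\le\sup_{u\ge0}\{\lambda u-\theta'u^{1/(Hd)}\}.$$
For $\lambda=\theta'/(Hd)$ the supremum is attained at $u=1$, so $h\ge\theta'$. Therefore $J_\infty\ge\theta(H,d)$. ∎

### 6.3 Proof of Theorem 2.3

Take $p=2$, so that $\rho=Hd/2<1$. The event $\{\beta_{T,\epsilon}\ge wT^2\}$ equals $\{\|\varphi_\epsilon*L_T\|_2\ge\sqrt{2w}\,T\}$. Hence (6.1), case 3 of Proposition 4.1 and Theorem 2.1 give
$$\frac1T\log\mathbb P\{\gamma_T\ge T^2\}\to-2^{1/(Hd)}J_2=-2^{1/(Hd)-1}K(H,d,2).$$
By (1.1), the probability equals $\mathbb P\{\gamma_1\ge T^{Hd}\}$. This proves (1.5).

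Since $\beta_{T,\epsilon}\ge0$, the event $\{\gamma_T\le-T^2\}$ implies $\mathcal E_{T,\epsilon}\ge1$ for every $\epsilon$. This gives the lower tail. The statement on exponential moments follows from the two tail estimates. ∎

### 6.4 Proof of Theorem 2.4

Put $\tau=2H+1$. Bronski [4] proved that the eigenvalues of the covariance operator of one coordinate of $B$ on $L^2[0,1]$ satisfy $\lambda_n\sim A_H(\pi n)^{-\tau}$. On $[0,T]$ the eigenvalues are $A_Hy_n$, where $y_n=T^\tau\lambda_n/A_H$. Comparison with Riemann sums gives
$$\frac1T\sum_n\frac{y_n}{1+y_n}\to\frac1\pi\int_0^\infty\frac{dx}{1+x^\tau}=\frac1{s_H},\qquad \frac1T\sum_n\log(1+y_n)\to\frac1\pi\int_0^\infty\log(1+x^{-\tau})\,dx=\frac\tau{s_H}.$$

Let $Q_T$ be the probability measure with $P_T$-density proportional to $\exp\{-(2A_H)^{-1}\int_0^T|\omega(t)|^2dt\}$. It is centered Gaussian with i.i.d. coordinates, and it divides the $n$-th eigenvalue by $1+y_n$. If $v_T(t)$ denotes its variance at time $t$, then
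$$\frac1T\int_0^Tv_T(t)\,dt\to v:=\frac{A_H}{s_H},\qquad \frac1T\mathrm{Ent}(Q_T|P_T)=\frac d{2T}\sum_n\Big(\log(1+y_n)-\frac{y_n}{1+y_n}\Big)\to\frac{Hd}{s_H}.$$

Take $V=\lambda\varphi_w/\|\varphi_w\|_{p^*}$ with $w>0$. The $Q_T$-mean of $V(\omega(t))$ is proportional to $(w+v_T(t))^{-d/2}$, which is convex in $v_T(t)$. So Jensen's inequality, (3.5) and Proposition 5.3 with $r=\sqrt T$ yield
$$M(\lambda)\ge\int V\varphi_v-\frac{Hd}{s_H}.$$
Choose $w=v/(p-1)$, or let $w\to0$ if $p=\infty$. The integral becomes $\lambda\|\varphi_v\|_p$. By (5.1),
$$J_p\|\varphi_v\|_p^{1/\rho}\le Hd/s_H .$$
Finally, $\|\varphi_v\|_p^{-1/\rho}=(2\pi v\,p^{1/(p-1)})^{1/(2H)}$. ∎
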